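\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}{\noindent{\bf Proof }}{\hfill$\square$\medskip}
\newcommand\Z{{\mathbb Z}}
\newcommand\R{{\mathbb R}}
\newcommand\D{{\mathcal D}}
\newcommand\CC{{\mathcal C}}
\newcommand\PP{{\mathcal P}}
\begin{document}

\title{Characterization of links with infinitely many $n$-bridge spheres obtained by twisting along a torus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jang determined the prime, unsplittable links with infinitely many 3-bridge spheres, and found that these spheres come from twisting along a torus. We give, for every link, every torus in its exterior and every $n$, a necessary and sufficient condition for twisting to produce infinitely many $n$-bridge spheres. It follows from a form of Schubert's satellite theorem that keeps track of isotopy classes. As an application, almost every long lattice polygon is a knot with infinitely many minimal bridge spheres.
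\end{abstract}

\section{Introduction}\label{intro}

A 2-sphere $S$ transverse to a link $L\subset S^3$ is an {\it $n$-bridge sphere} if each of the two balls it bounds meets $L$ in $n$ arcs that are simultaneously parallel into $S$. It is {\it minimal} if $n$ is the bridge number $b(L)$. We consider bridge spheres up to isotopies of the pair $(S^3,L)$. We always specify which ball is the upper one; this changes the number of isotopy classes by a factor of at most two.

Otal \cite{Ota1,Ota2} showed that bridge spheres of the unknot and of 2-bridge knots are standard. Coward \cite{Cow} proved that a hyperbolic knot has finitely many $n$-bridge spheres for each $n$, in analogy with the Waldhausen conjecture for Heegaard splittings \cite{Joh,Li}. In the other direction, Jang \cite{Jan} found links with infinitely many 3-bridge spheres, obtained by twisting along a torus, and proved in \cite{Jan2} that there are no other prime, unsplittable examples. Her proof passes to genus-2 Heegaard splittings of the double branched cover, and so is limited to $n=3$. In this paper we treat all $n$.

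Let $T$ be a torus in $S^3\setminus L$, let $V$ be a solid torus bounded by $T$, and let $E$ be the closure of its complement. Let $C$ be a solid torus with core $A$, attached along $T$ with the same meridian as $V$. We call
$$(E\cup C,\ (L\cap E)\cup A)\quad\mbox{and}\quad (V\cup C,\ (L\cap V)\cup A)$$
the {\it companion} and the {\it pattern}. They are links in $S^3$ and in $S^1\times S^2$, respectively.

For $k\geq1$, let $\CC_k$ be the set of isotopy classes of bridge spheres of the companion that meet $A$ in $2k$ points, equipped with a consecutive numbering of the lifts of these points to the universal cover of $A$. There is a corresponding set $\PP_k$ for the pattern. One should think of its elements as positions of $L\cap V$ in a thin tube around a $k$-bridge curve; the precise definitions are in Sections \ref{sec-height} and \ref{sec-glue}. We write $n(x)$ and $n(y)$ for the numbers of bridges of $L\cap E$ and $L\cap V$ in $x\in\CC_k$ and $y\in\PP_k$. Putting $y$ in a tube around $A$ gives an $(n(x)+n(y))$-bridge sphere $x*y$ of $L$.

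Shifting the numbering by two defines a permutation $\tau$ of each of these sets. An element is {\it rotatable} if it is fixed by $\tau^j$ for some $j\neq0$. In other words, the bridges can be carried around $A$ without creating new ones.

\begin{theorem}\label{thm-main}
Let $L$ be a link in $S^3$ and $T$ a torus in $S^3\setminus L$. Then $L$ admits infinitely many non-isotopic $n$-bridge spheres that differ by Dehn twists along $T$ if and only if, for some solid torus $V$ bounded by $T$ and some $k$, there are $x\in\CC_k$ and $y\in\PP_k$, neither of them rotatable, with $n(x)+n(y)=n$.
\end{theorem}

This is a consequence of the following description of all bridge spheres of $L$, minimal or not. We denote by $\pi$ the perturbation of $A$, which maps $\CC_k$ to $\CC_{k+1}$ and $\PP_{k+1}$ to $\PP_k$.

\begin{theorem}\label{thm-str}
Let $L$ and $T$ be as above.

{\rm (1)} Every bridge sphere of $L$ is isotopic to $x*y$ for some $V$, $k$, $x\in\CC_k$ and $y\in\PP_k$.

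{\rm (2)} We have $\tau x*y=x*\tau y$. The meridional Dehn twist along $T$ fixes $x*y$, and the longitudinal one sends it to $\tau^{\pm k}x*y$.

{\rm (3)} If neither $x$ nor $y$ is rotatable, then $x*y=x'*y'$ if and only if both pairs belong to the same $V$ and $(x',y')=(\tau^jx,\tau^{-j}y)$ for some $j$.

{\rm (4)} If $T$ is knotted and $x*y=x'*y'$, then the two pairs are related by finitely many replacements of the forms $(\tau a,b)\leftrightarrow(a,\tau b)$ and $(\pi a,b)\leftrightarrow(a,\pi b)$.
\end{theorem}

Schubert \cite{Sch} proved that $b(J\#K')=b(J)+b(K')-1$, and that $b(K)\geq w\,b(J)$ for a satellite $K$ with companion $J$ and wrapping number $w$. Theorem \ref{thm-str} refines both statements.

\begin{corollary}\label{cor-sat}
Let $K$ be a satellite knot with companion $J$ and wrapping number $w$, and suppose that $b(K)=w\,b(J)$.

{\rm (1)} $K$ has at least as many minimal bridge spheres as $J$.

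{\rm (2)} Suppose that $K$ is not a closed braid in $V$, that $J$ is hyperbolic, and that some minimal bridge sphere of $J$ has finite Goeritz group. Then $K$ has infinitely many minimal bridge spheres.
\end{corollary}

The {\it Goeritz group} \cite{HIKK} consists of the isotopy classes of orientation-preserving homeomorphisms that preserve the link and both balls. It is finite for 2-bridge spheres of hyperbolic links, and for bridge spheres of distance at least six \cite{IK}. So (2) applies, for example, to every Whitehead double of a hyperbolic 2-bridge knot. The links of \cite{Jan} are examples with $k=1$ and $w=2$ in which $L$ meets both sides of $T$.

\begin{corollary}\label{cor-sum}
A connected sum of knots has at least as many minimal bridge spheres as each summand. The proportion of $m$-edge polygons in $\Z^3$ whose knot type has only finitely many minimal bridge spheres tends to zero as $m\to\infty$.
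\end{corollary}

\begin{remark}{\rm
Theorem \ref{thm-str} reduces the finiteness problem to the two sides of $T$. If there are only finitely many pairs of $\tau$-orbits with $n(x)+n(y)=n$, then the condition in Theorem \ref{thm-main} is equivalent to $L$ having infinitely many $n$-bridge spheres. We do not prove finiteness up to homeomorphism (see \cite{Oza}), nor do we decide rotatability in general. We also do not prove, and do not need, that the second replacement in (4) preserves $x*y$.}
\end{remark}

Part (1) of Theorem \ref{thm-str} adapts Schultens' proof \cite{Schu} of Schubert's theorem. The main new content is the uniqueness in (3) and (4). For this we cut a Morse function along $T$, however $T$ is placed, and allow the resulting positions to have bridges that count negatively. These are a Morse-theoretic form of the ghost arcs of Taylor and Tomova \cite{TT}. The existence statement in Proposition \ref{prop-red} is close, for $S^3$, to the amalgamation argument of He and Taylor \cite{HT}. For twisting of strongly irreducible Heegaard surfaces along tori, see \cite{BD}.

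\section{Height functions of links}\label{sec-height}

We use the standard facts about one-parameter families of functions \cite{Cer}. Let $M$ be $S^3$ or $S^1\times S^2$, and let $L\subset M$ be a link with an oriented component $A$. In $S^3$ we also allow $A$ to be absent. In $S^1\times S^2$ we require $A$ to generate the fundamental group.

\begin{definition}{\rm
A {\it height function} is a Morse function $f:M\to\R$ with the following properties.
\begin{itemize}
\item[(H1)] Every component of every regular level is a 2-sphere.
\item[(H2)] Near each critical point of $f|_L$ there are coordinates $(t,z)\in\R\times\R^2$ in which $L=\{z=0\}$ and $f=c\pm t^2\pm|z|^2$.
\end{itemize}
The points in (H2) are the {\it turning points}. A turning point is {\it positive} if its index as a critical point of $f$ is 0 or 3, and {\it negative} otherwise. Negative turning points are allowed only on $A$. Two height functions are {\it equivalent} if they are related by the following moves.
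\begin{itemize}
\item[(M1)] Deformation through height functions.
\item[(M2)] Birth or death, away from $L$, of a pair of critical points of indices $0,1$ or $2,3$.
\item[(M3)] The same on $A$, with local model $c+t^3-st\pm|z|^2$.
\end{itemize}}
\end{definition}

Let $\nu(f)$ be half the sum of the signs of the turning points on $A$, and let $n(f)$ be the number of minima on $L\setminus A$. Both are invariants of the equivalence class. {\it When $M=S^1\times S^2$ we consider only functions with $\nu(f)<0$.}

We also allow $f|_L$ to have a nondegenerate extremum at a regular point of $f$, which we call a {\it tame} turning point and count as positive. It is converted into the form (H2) as follows. Near a tame minimum write $f=t^2+z_1^2+z_2$, and replace $z_2$ by a function of $z_2$ that has a local minimum at $0$ and a local maximum just before it. This creates a turning point of index 0 and a critical point of index 1 off $L$. The conversion is unique up to (M1). Maxima are treated in the same way.

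A {\it labelling} assigns integers to the arcs into which the turning points cut the universal cover of $A$. We require the label to be even on increasing arcs, and to jump by the sign of each turning point passed in the positive direction. Labellings are carried along by the moves. The operation $\tau$ adds 2 to all labels.

Let $R(f)$ be the graph of level components of $f$. When the critical values are distinct, each vertex is a leaf or is trivalent. A trivalent vertex has two {\it feet} on one side of its level and a {\it trunk} on the other. The graph is a tree if $M=S^3$, and has exactly one cycle otherwise. A vertex of the cycle is {\it extreme} if both feet lie on the cycle. Gradient-like vector fields are always taken tangent to $L$.

\begin{lemma}\label{lem-count}
Let $f$ be a height function with distinct critical values, and suppose that $A$ is present.

{\rm (1)} If $M=S^3$, then $\nu(f)\geq1$.

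{\rm (2)} If $M=S^1\times S^2$ and the cycle has only two extreme vertices, then both are negative turning points, and $A$ misses the spheres on their trunks.

{\rm (3)} If $M=S^1\times S^2$ and all turning points on $A$ are negative, then $A$ projects homeomorphically onto the cycle.
\end{lemma}

\begin{proof}
For an edge, let $m$ be the number of points in which its spheres meet $A$. At a trivalent vertex let $m_1,m_2$ belong to the feet and $m_3$ to the trunk. If the vertex is a negative turning point, then $m_1,m_2\geq1$ and $m_3=m_1+m_2-2$. Otherwise $m_3=m_1+m_2$.

Suppose that an edge cuts off a subtree, and let $\sigma$ be the sum of the signs of the turning points of $A$ in the corresponding ball. We claim that $\sigma\geq m/2$. This is clear for a leaf. The induction step is immediate from the formulas above, except when the given edge is the first foot of a negative turning point. In that case $m_2$ is even and positive, so
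$$\sigma\geq m_2/2+m_3/2-1=m_1/2+m_2-2\geq m_1/2.$$
Applying the claim to both sides of a sphere that meets $A$ proves (1).

In $S^1\times S^2$, every sphere on the cycle meets $A$. Add the sign of each vertex of the cycle to the sum $\sigma$ for the subtree attached to it. By the claim, a non-extreme vertex contributes at least $0$. An extreme vertex contributes at least $m_3/2-1$ if it is a negative turning point, and at least $1$ otherwise. Since the total is at most $-2$, we get (2).

In (3), the claim gives $m=0$ on all edges off the cycle. Hence the extreme vertices are exactly the turning points of $A$, and $m=1$ on the cycle.
\end{proof}

\begin{lemma}\label{lem-sph}
Along a generic path that starts at a height function and satisfies {\rm (H2)} except at moves {\rm (M2)} and {\rm (M3)}, condition {\rm (H1)} continues to hold.
\end{lemma}

\begin{proof}
A level of positive genus can first appear only when an index 2 point that splits a sphere rises past an index 1 point that rejoins the two pieces. Just before this, the two points are the only vertices of the cycle. By Lemma \ref{lem-count} (2) they are turning points joined by a monotone arc of $A$. So they cannot reach the same height.
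\end{proof}

The next lemma is the uniqueness of handle structures on a compression body, in the form we need. We use it also for $-f$.

\begin{lemma}\label{lem-u}
Let $N$ be a union of components of both $f^{-1}[a,b]$ and $f'^{-1}[a,b]$, and suppose that $f=f'$ outside $N$ and near $\partial N$. Suppose that all critical points of $f$ and $f'$ in $N$ have index at most $1$. Suppose also that each sphere of $\partial N$ at level $a$ is joined to level $b$ by three increasing arcs, disjoint from $L$, near which $f=f'$. Then $f$ and $f'$ are equivalent by moves supported in $N$. If there are no negative turning points in $N$, then {\rm (M3)} is not needed.
\end{lemma}

\begin{proof}
Regard the auxiliary arcs as strands of $L$. Consider disks in $N$, with boundary at level $b$, that either miss $L$ or meet it in a single point of $A$. Call a system of such disks {\it complete} if it cuts $N$ into pieces of two kinds: products over the spheres at level $a$, with vertical strands, and balls with at most one unknotted strand. The ascending disks of the index 1 points form a complete system. Each complete system comes from a function that is unique up to (M1).

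A further disk, disjoint from a complete system, cuts off from one piece a ball with at most one unknotted strand. Adding it therefore preserves completeness, and changes the function by a birth (M2) or (M3).

Let $\D$ and $\D'$ be the systems of $f$ and $f'$. Each product piece has at least three strands. So a sphere in a piece that meets $L$ at most twice bounds a ball with at most one unknotted strand, and circles of $\D\cap\D'$ can be removed by isotopy. If an arc remains on a disk of $\D'$, then one of its outermost subdisks misses $L$. Surgery along this subdisk turns a disk $D\in\D$ into two disks. Add both to $\D$. Together with $D$ they bound a ball piece, so $D$ can be deleted by the inverse of an addition. This reduces the number of arcs. Once $\D$ and $\D'$ are disjoint, both are equivalent to their union.
\end{proof}

In all our applications, either $N$ has no boundary at level $a$, or the functions differ only in a small region which the auxiliary arcs can avoid. For example, pushing $L$ off a positive turning point, so that it becomes tame, does not change the equivalence class.

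\begin{lemma}\label{lem-bridge}
Height functions on $(S^3,L)$ without negative turning points, modulo {\rm (M1)} and {\rm (M2)}, correspond bijectively to isotopy classes of bridge spheres. The same holds with labellings.
\end{lemma}

\begin{proof}
A generic gradient-like field has no trajectory rising from an index 2 point to an index 1 point, and neither does a generic one-parameter family of such fields. So the points of index at most 1 can be moved below the others. Since $R(f)$ is a tree, the level between them is a bridge sphere. Its isotopy class is unchanged by (M1) and (M2). Every bridge sphere arises in this way, and Lemma \ref{lem-u}, applied to both balls, shows that it determines the class of the function.
\end{proof}

Call $f$ {\it reduced} if all turning points on $A$ have the same sign.

\begin{proposition}\label{prop-red}
Every labelled height function is equivalent to a reduced one. Equivalent reduced functions are related by {\rm (M1)} and {\rm (M2)} alone.
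\end{proposition}

\begin{proof}
Consecutive turning points of opposite signs have indices $0,1$ or $2,3$. We define the {\it cancellation} of such a pair. By symmetry, let it consist of $p$ of index 0 and $q$ of index 1. Choose a point $v\in A$ just beyond $q$.

There is no increasing path in $R(f)$ from $p$ to $v$. Indeed, such a path and the arc of $A$ from $p$ to $q$ would enter $q$ by different feet. They would form a cycle with only two extreme vertices. As $p$ is a leaf, $A$ would run along the trunk of the lower one, contrary to Lemma \ref{lem-count} (2).

Hence we can add to $f$ a function on $R(f)$, nondecreasing along edges and locally constant near vertices, so that $f(v)<f(p)$. This is a move (M1). For a fixed gradient-like field, the compatible functions with $f(v)<f(p)$ form a convex set. By a partition of unity and Lemma \ref{lem-sph}, this change of heights can be made continuously along any path in which the pair $p,q$ persists.

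Now let $\alpha\subset A$ be an arc whose turning points all have index at most 1. It has a thin tubular neighborhood in which $f=u(t)+|z|^2$. If $u'\leq u$ and $u'=u$ near $\partial\alpha$, put
\begin{equation}\label{groove}
f'=f-\chi(|z|)\,(u(t)-u'(t)),
\end{equation}
where $\chi$ is a decreasing cut-off function. The radial derivative of $f'$ is positive for $z\neq0$. So the critical points of $f'$ in the tube are exactly those of $u'$. Take $\alpha$ to run from just before $p$ to $v$. Since $u(v)<u(p)$, we may take $u'$ monotone, and reach it from $u$ through functions $\leq u$ with a single death. This is the cancellation. The choices form a connected set and can be made in families. So cancellation is well defined modulo (M1) and (M2), and every death (M3) is a cancellation.

Cancellation decreases the number of turning points, and stops exactly at the reduced functions. By Newman's diamond lemma \cite{New}, it suffices to show that two cancellations of the same function have a common reduction.

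If the two pairs are disjoint, cancel the first pair continuously along a path that cancels the second. The result is a path with one death, so the two cancellations commute.

Suppose that the pairs overlap in consecutive points $p,q,p'$ of indices $0,1,0$. Let $\alpha$ contain all three. For any heights, the functions $u'\leq u$ with exactly one critical point form a nonempty connected set. Both cancellations have the form (\ref{groove}) with such a $u'$, so they agree up to (M1).

Finally, suppose that the points are $q',p,q$, of indices $1,0,1$. The same change of heights puts $p$ above points $v'$ and $v$ just beyond $q'$ and $q$. On the arc from $v'$ to $v$, the functions $u'\leq u$ with exactly one critical point again form a connected set, which contains both cancellations.
\end{proof}

The {\it perturbation} $\pi f$ is obtained by inserting a small planar zigzag, with one tame maximum and one tame minimum, in a monotone arc of $A$. It raises $\nu$ by one and preserves $n$. In $S^1\times S^2$ we use it only when $\nu\leq-2$.

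\begin{lemma}\label{lem-pert}
{\rm (1)} Pushing $A$ off a negative turning point, so that the point becomes tame, gives a function equivalent to $\pi f$.

{\rm (2)} The class of $\pi f$ does not depend on the place of the zigzag or on the labelling of $f$, and it is fixed by $\tau$.
\end{lemma}

\begin{proof}
Consider a negative turning point $q$ with model $-t^2+|z|^2$. Insert a zigzag on either side of $q$, and raise its maximum slightly above $q$. Above a level between $q$ and this maximum, the result agrees with the position obtained by pushing $A$ off $q$. Below that level the two positions differ by a planar isotopy of one strand, and only critical points of index at most 1 are involved. By Lemma \ref{lem-u} they are equivalent.

Thus a zigzag can be moved across a negative turning point. It can also be moved across a tame one, since inserting it on either side gives the same planar arc with three extrema (cf. \cite{Hay}). This proves (1) and the independence of the place. Moving the zigzag once around $A$ carries one of its lifts across a given point of the universal cover. The label of that point changes by 2, which proves the rest of (2).
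\end{proof}

\section{Companions and patterns}\label{sec-glue}

We return to the notation of Section \ref{intro}.

\begin{definition}{\rm
$\CC_k$ is the set of equivalence classes of labelled height functions on the companion with $\nu=k$, and $\PP_k$ is the set of those on the pattern with $\nu=-k$.}
\end{definition}

By Proposition \ref{prop-red} and Lemma \ref{lem-bridge}, this agrees with the earlier description of $\CC_k$.

\medskip
\noindent{\bf Gluing.}
Let $f_1$ and $f_2$ be reduced representatives of $x\in\CC_k$ and $y\in\PP_k$. By Lemma \ref{lem-count} (3), $A$ is identified with the cycle of $R(f_2)$. So we may change the heights of $f_2$, and slide $A$ along itself, until $f_1|_A=f_2|_A=u$ and the two labellings are negatives of each other. After an isotopy near $A$ we have
$$f_1=u(t)+\rho(t)|z|^2,\qquad f_2=u(t)-\rho(t)|z|^2,$$
with $\rho>0$ at the minima of $u$ and $\rho<0$ at its maxima. In each manifold replace $A$ by its normal circle bundle, obtaining $E$ and $V$, and glue along $T$. The functions fit together to a smooth function $f$, equal to $u(t)+\rho(t)s$ on a collar of $T$, where $s=\pm|z|^2$. It has no critical point on $T$. Each level sphere of $f_2$ meets $A$ at most once, so the levels of $f$ are spheres.

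We define $x*y$ to be the bridge sphere of $f$. The choices form a connected set, and moves (M1) and (M2) of $f_1$ and $f_2$ induce such moves of $f$. So $x*y$ is well defined by Proposition \ref{prop-red}.

\medskip
\noindent{\bf Cutting.}
Let $f$ be a height function on $(S^3,L)$ without negative turning points. Call $f$ {\it generic} if it has no critical point on $T$ and $u=f|_T$ is a Morse function with distinct critical values. The graph $R(u)$ then has one cycle, whose points are the essential level curves. One of these curves is innermost among them on a level sphere, and is therefore null-homotopic on one side of $T$. So the essential level curves are meridians of a solid torus bounded by $T$, which we take as $V$.

Let $W$ be $E$ or $V$. A critical point of $u$ is {\it inward} for $W$ if $f$ increases into $W$ there, and {\it outward} otherwise. A saddle is a {\it merge} or a {\it split} according to its effect on the level curves as the height increases.

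Identify $C$ with a regular neighborhood of $R(u)$, and so extend $u$ to a function on $C$ whose levels are disks. This extension increases into $C$ at minima and merges, and decreases into $C$ at maxima and splits. Join it to $f|_W$ and smooth along $T$. We get a Morse function $f_W$ on $W\cup C$ with spherical levels. Its critical points, besides those of $f$ in $W$, are as follows.
\begin{center}
\begin{tabular}{l|cccc}
point of $u$&inward minimum&inward merge&outward split&outward maximum\\ \hline
index&0&1&2&3
\end{tabular}
\end{center}
Let $A$ follow the cycle of $R(u)$, turning only at its extreme vertices. If such a vertex is a critical point of $f_W$, we let $A$ pass through it as a negative turning point. Otherwise the turning point is tame.

A point that is inward for $E$ is outward for $V$. Hence corresponding turning points of $f_E$ and $f_V$ have opposite signs, and by Lemma \ref{lem-count} (1) we have $\nu(f_E)=-\nu(f_V)=k\geq1$. Choose labellings that are negatives of each other on the universal cover of the cycle. We obtain a pair
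$$\Psi(f)\in\CC_k\times\PP_k,$$
well defined up to $(\tau a,b)\leftrightarrow(a,\tau b)$.

If $f$ is glued from $x$ and $y$, then a small perturbation replaces each critical circle of $u$ by an extremum and a saddle. Applying Lemma \ref{lem-u} in a thin slab around each circle gives $\Psi(f)=(x,y)$. The following proposition is proved in Section \ref{sec-straight}.

\begin{proposition}\label{prop-straight}
Every height function on $(S^3,L)$ without negative turning points is related by {\rm (M1)} and {\rm (M2)} to a function obtained by gluing.
\end{proposition}

\section{Proofs of Theorems \ref{thm-main} and \ref{thm-str}}\label{sec-proof}

We say that a pair undergoes an {\it exchange} if it changes from $(\pi a,b)$ to $(a,\pi b)$, or conversely.

\begin{proposition}\label{prop-event}
Along a generic path of moves {\rm (M1)} and {\rm (M2)} on $(S^3,L)$, the pair $\Psi(f)$ changes only by exchanges and at changes of the slope of the essential level curves on $T$. Just before and just after a change of slope, the first entry of $\Psi(f)$ is fixed by $\tau$.
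\end{proposition}

\begin{proof}
As long as $f$ is generic, $f_E$ and $f_V$ change by (M1) and (M2). The same is true when two critical values of $u$ cross on different level components. Three events remain.

\medskip
\noindent{\bf Case 1.} {\it A pair of critical points of $u$ is born or dies.}

The pair consists of a minimum and a merge, or of a maximum and a split. They are both inward or both outward, and the saddle is not an extreme vertex. By the table, $f_W$ changes by (M1) or (M2).

\medskip
\noindent{\bf Case 2.} {\it A critical point $c$ of $f$ crosses $T$.}

After replacing $f$ by $-f$ if necessary, the local model is $u(w)+(s-\lambda)^2$, where $T=\{s=0\}$ and $\lambda$ passes through zero. Suppose that $c$ leaves $W$. Then the critical point of $u$ changes from outward to inward for $W$.

If it is a minimum, the index 0 point $c$ is replaced by the index 0 point in the table, and $f_W$ changes by (M1). If it is a maximum, then $c$ has index 2 and cancels the index 3 point in the table, which is a move (M2).

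If it is a saddle, then $c$ has index 1 and joins two different level spheres. So the saddle is a merge, and $c$ is replaced by the index 1 point in the table. This is a move (M1), unless the saddle is an extreme vertex. In that case the earlier position is obtained from the later one by pushing $A$ off a negative turning point.

On the other side of $T$ the same changes occur in reverse order. By Lemma \ref{lem-pert}, the pair is unchanged or undergoes an exchange.

\medskip
\noindent{\bf Case 3.} {\it Two saddles of $u$ pass each other on the same level component.}

Let $Z\subset T$ be a neighborhood of this component, bounded by level curves. It is a twice-holed torus or a four-holed sphere.

\medskip
\noindent{\bf Case 3.1.} {\it $Z$ is a twice-holed torus.}

This is the change of slope. On either side of the event, the cycle of $R(u)$ consists of the two saddles. Since $\nu(f_E)\geq1$, both turning points of $A$ in $f_E$ are tame. Consider the level between them, which meets $C$ in two disks along the cycle. The two halves of $A$ are parallel to level arcs that join these disks near the two saddles. The saddles are distinct points of $T$ at nearly the same height, so these arcs have disjoint interiors. Thus $A$ is a slightly tilted copy of a simple closed level curve. Rotating the direction of the tilt carries the two turning points once around $A$. Hence the class of $f_E$ is fixed by $\tau$.

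\medskip
In the remaining cases $Z$ is a four-holed sphere. It bounds a ball in $C$ together with four level disks. The curve $A$ either misses this ball or crosses it in an unknotted arc joining two of the disks. The functions $f_W$ before and after the event differ, up to isotopy, only near this ball, inside a thin slab.

\medskip
\noindent{\bf Case 3.2.} {\it Both saddles are inward, or both are outward.}

If both are inward for $W$, then in either order they contribute only index 1 points and tame minima. If both are outward, they contribute only index 2 points and tame maxima. By Lemma \ref{lem-u}, neither class changes.

\medskip
Assume from now on that one saddle is inward and the other outward. Represent them by disjoint arcs on $T$ attached to the lower boundary circles of $Z$. These arcs cannot join the same two circles. Indeed, the inward saddle would attach a band to the level of $f|_W$, so by planarity the two circles would bound different components of that level. The outward saddle would cut the level along an arc, so they would bound the same component. Up to replacing $f$ by $-f$, two configurations remain.

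\medskip
\noindent{\bf Case 3.3.} {\it There are three lower circles $c_1,c_2,c_3$; a merge $a$ joins $c_1$ to $c_2$, and a merge $b$ joins $c_2$ to $c_3$.}

Let $W$ be the side for which $a$ is inward. Then $a$ gives a critical point of index 1 of $f_W$, and $b$ gives none. If $A$ misses the ball, crosses it monotonically, or joins $c_1$ to $c_2$, then Lemma \ref{lem-u} shows that the class is unchanged. If $A$ joins $c_2$ to $c_3$, it has a tame maximum at $b$. This maximum has a bridge disk in $C$ that misses the descending arc of $a$, so their heights can be exchanged by (M1). The same arguments apply to the other side, with $a$ and $b$ interchanged.

Suppose that $A$ joins $c_1$ to $c_3$. Then it turns at the higher saddle. If $a$ is higher, the turning point of $f_W$ is negative. If $b$ is higher, $A$ runs through the neck at $a$ and has a tame maximum just above it, so it has been pushed off that negative turning point. On the other side the two orders are interchanged. By Lemma \ref{lem-pert} (1), this is an exchange.

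\medskip
\noindent{\bf Case 3.4.} {\it There are two lower circles $c_1,c_2$; a split $a$ is attached to $c_1$, and a merge $b$ joins $c_1$ to $c_2$.}

Let $d$ be the upper circle that $a$ separates from $b$. Let $W$ be the side for which $a$ is inward, and let $W'$ be the other side. Then neither saddle is a critical point of $f_W$, while $a$ and $b$ have indices 2 and 1 for $f_{W'}$. The descending disk of $a$ crosses the disk bounded by $c_1$ in a chord that cuts off $d$. So it misses the descending arc of $b$.

If $A$ does not join $c_2$ to $d$, then it has the same turning points in both orders, and both functions change by (M1).

Suppose that $A$ joins $c_2$ to $d$. It is monotone when $b$ is lower, and it turns at both saddles when $a$ is lower. For $f_W$ these two turning points form a small tame zigzag. So the class with $a$ lower is the perturbation of the class with $b$ lower.

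For $f_{W'}$ both turning points are negative. Push $A$ off $b$, which is a perturbation. The critical point $b$ is now off $A$, and we can lower it past $a$ while leaving the tame maximum in place. The result agrees with the function for the other order up to a level just above $b$. Above that level, both functions have only critical points of index at least 2 in the slab. By Lemma \ref{lem-u}, the class with $b$ lower is the perturbation of the class with $a$ lower. So this is again an exchange.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm-str} }
Part (1) follows from Lemma \ref{lem-bridge} and Proposition \ref{prop-straight}.

The pairs $(x,y)$ and $(\tau x,\tau^{-1}y)$ give the same glued function, so $\tau x*y=x*\tau y$. Near $T$, a glued function is invariant under meridional rotation, so it is fixed by the meridional twist. The longitudinal twist, supported in $E$, is isotopic to the identity of the companion pair through an isotopy that rotates $A$ once. It therefore shifts the labels by $\pm2k$. This proves (2).

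Suppose that $x*y=x'*y'$. By Lemma \ref{lem-bridge}, the two glued functions are joined by a path of moves (M1) and (M2), to which we apply Proposition \ref{prop-event}. If $T$ is knotted, only one slope is possible, and we get (4). By Lemma \ref{lem-pert} (2), a pair that undergoes an exchange has a rotatable entry. By Proposition \ref{prop-event}, so does a pair at a change of slope. If neither $x$ nor $y$ is rotatable, there can be no first event of either kind. Together with (2), this proves (3).\hfill$\square$

\medskip
\noindent{\bf Proof of Theorem \ref{thm-main} }
By Theorem \ref{thm-str} (1) and (2), the orbit of any bridge sphere under Dehn twists along $T$ has the form
$$\{\tau^{jk}x*y\mid j\in\Z\}=\{x*\tau^{jk}y\mid j\in\Z\}.$$
It is finite if $x$ or $y$ is rotatable. Suppose that neither is, and that $\tau^{ik}x*y=\tau^{jk}x*y$. By (3), $(\tau^{jk}x,y)=(\tau^{ik+l}x,\tau^{-l}y)$ for some $l$. Hence $l=0$ and $i=j$, so the orbit is infinite.\hfill$\square$

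\section{Proofs of Corollaries \ref{cor-sat} and \ref{cor-sum}}\label{sec-cor}

\begin{lemma}\label{lem-comp}
If the companion link is hyperbolic and the bridge sphere $S$ of $x\in\CC_k$ has finite Goeritz group, then $x$ is not rotatable.
\end{lemma}

\begin{proof}
Suppose that $\tau^jx=x$ with $j\neq0$. Then there is an isotopy of the pair from the identity to a map $\psi$ preserving $S$ and its sides, whose lift shifts the numbered points by $\pm2j$. Some power of $\psi$ is isotopic to the identity through maps preserving the link and $S$. Concatenating these isotopies gives a loop of homeomorphisms of the pair along which $A$ rotates a nonzero number of times. The track of a point near $A$ is then a central element of the link group. It is peripheral with nonzero longitudinal part, so it is nontrivial. But a hyperbolic link group has trivial center.
\end{proof}

\begin{lemma}\label{lem-pat}
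Let $w\geq1$ be the least number of points in which a meridian disk of $V$ meets $L$. Then $n(y)\geq wk$ for every $y\in\PP_k$. If equality holds and $L\cap V$ is not a closed braid in $V$, then $y$ is not rotatable.
\end{lemma}

\begin{proof}
Take a reduced representative. Each sphere on the cycle meets $A$ once, so it gives a meridian disk of $V$ and meets $L\cap V$ at least $w$ times. The ball attached below each of the $k$ minima of the cycle therefore contains at least $w$ minima of $L\cap V$. This proves the inequality.

Suppose that equality holds. Then these balls contain all the minima of $L\cap V$, and the balls above the maxima of the cycle contain all its maxima. The other balls attached to the cycle miss the link. So each of the $2k$ monotone arcs of the cycle determines a single isotopy class of meridian disks meeting $L$ exactly $w$ times. This class is unchanged by (M1) and (M2). Using the labels, we obtain disks $\Delta_i$ $(i\in\Z)$ in the universal cover of $V$. They are incompressible in the exterior of the lifted link, because $w$ is minimal, and they cut this exterior into handlebodies.

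If $\tau^jy=y$ with $j\neq0$, then by Proposition \ref{prop-red} each $\Delta_i$ is isotopic to $\Delta_{i+2j}$ in the lifted pair. So $\Delta_0$ is isotopic to its translate $\Delta_{2jk}$. By Waldhausen \cite[Sections 3 and 5]{Wal}, the region between these two punctured disks is a product, and the disks in between are horizontal in it. Hence $L\cap V$ is a closed braid.
\end{proof}

\noindent{\bf Proof of Corollary \ref{cor-sat} }
If $x*y$ is minimal, then $k\geq b(J)$ and $w\,b(J)=n(y)\geq wk$. So $k=b(J)$. An exchange preserves $n(y)$ and changes $k$, so none can occur. By Theorem \ref{thm-str} (4), the $\tau$-orbit of $x$, which is a minimal bridge sphere of $J$, is an invariant of $x*y$. Fixing $y$ and varying $x$ proves (1). Part (2) follows from Lemmas \ref{lem-comp} and \ref{lem-pat} and Theorem \ref{thm-main}.\hfill$\square$

\medskip
\noindent{\bf Proof of Corollary \ref{cor-sum} }
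Let $K=J\#K'$ with $J$ nontrivial, and let $T$ be the torus that follows $J$ and swallows $K'$. Let $x*y$ be a minimal bridge sphere of $K$, so that $k\geq b(J)$. Glue $y$ to a $k$-bridge sphere of a knot $J'$ with $b(J')=k$. This gives an $n(y)$-bridge sphere of $J'\#K'$. By Schubert's formula,
$$b(J)+b(K')-1=n(y)\geq k+b(K')-1.$$
So $k=b(J)$, and the first assertion follows as in the previous proof.

By Corollary \ref{cor-sat}, a Whitehead double of the figure-eight knot has infinitely many minimal bridge spheres. Soteros, Sumners and Whittington \cite{SSW} proved that any fixed knot is a summand of a proportion of $m$-edge polygons in $\Z^3$ that tends to one. This gives the second assertion.\hfill$\square$

\section{Proof of Proposition \ref{prop-straight}}\label{sec-straight}

We start with a generic $f$, and allow $u=f|_T$ to acquire nondegenerate critical circles. The following lemma plays the role of the pop-over arguments of \cite{Schu}. We use it also for $-f$.

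\begin{lemma}\label{lem-shear}
Let $F\subset T$ be an annulus, bounded by level curves, whose critical set is one of the following:
\begin{itemize}
\item[{\rm (i)}] a split at height $a$ and a maximum at height $b$;
\item[{\rm (ii)}] a merge at height $a$ and a maximum at height $b$;
\item[{\rm (iii)}] a circle of minima at height $a$ and a circle of maxima at height $b$.
\end{itemize}
Suppose that the two are joined by an annulus of regular level curves, and are both inward or both outward. Then, by {\rm (M1)}, we can make $u|_F$ monotone in {\rm (i)} and {\rm (iii)}, and give it a single critical circle in {\rm (ii)}. The level curves on $T\setminus F$ are unchanged.
\end{lemma}

\begin{proof}
By hypothesis there is a gradient-like field $X$ transverse to $F$, and we may assume that $Xf=1$ near $F$. Choose a thin flow box $F\times[-\delta,\delta]$ that misses $L$ and meets $T$ only in $F$. Shrink $F$ so that its boundary circles have heights $a-\delta/2$ and $a+\delta/2$ in (i), both have height $a-\delta/2$ in (ii), and have heights $a+\delta/2$ and $b-\delta/2$ in (iii).

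Take $\eta\ll\delta$, and let $F'$ be the part of the joining annulus between the regular levels $a+\eta$ and $b-\eta$. The component $N$ of $f^{-1}[a+\eta,b-\eta]$ that contains $F'$ is a punctured ball. So $F'$ separates it into $N_-$ and $N_+$, with $X$ pointing into $N_+$.

Put $m=(a+b)/2$. Choose diffeomorphisms $\theta_-\leq{\rm id}\leq\theta_+$ of the interval, equal to the identity near its ends, with
$$\theta_-(b-\delta/2)<m<\theta_+(a+\delta/2).$$
Replace $f$ by $\theta_\pm\circ f$ on $N_\pm$, interpolating increasingly along $X$ in a very thin collar of $F'$. The field $X$ is still gradient-like, so this is a move (M1). The level curves on $T\setminus F$ are preserved.

Points of the bottom face $F\times\{-\delta\}$ had height at most $b-\delta$. Those that lie in the slab can be joined to the negative side of $F'$ within the slab and the lower half of the box, so they lie in $N_-$. Hence now $f<m$ on the bottom face. In the same way, $f>m$ on the top face. A boundary circle at the old height $a+\delta/2$ lies in $N_+$ and is now above $m$. One at the old height $b-\delta/2$ lies in $N_-$ and is now below $m$. Those at height $a-\delta/2$ remain below $m$.

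We can therefore move $F$ inside the box, as a graph and fixing a neighborhood of $\partial F$, until it lies at height $m$ except for monotone collars of its boundary. In (i) and (iii) one boundary circle is above $m$ and the other is below, so a slight tilt makes $F$ monotone. In (ii) both are below, and a slight bend leaves one circle of maxima. Pulling $f$ back by this isotopy proves the lemma.
\end{proof}

At an isolated extremum of $u$, we can interchange inward and outward by (M2). Indeed, near a maximum write $f=b-|w|^2+s$ with $T=\{s=0\}$. Replace $s$ by a $C^0$-close function of $s$ that has a local maximum and a local minimum on opposite sides of $0$, and cut off in $w$. This creates one pair of indices $2,3$ and reverses the normal derivative. So in (i) and (ii) the hypothesis on directions can always be arranged.

Apply (i) whenever a leaf edge of $R(u)$ is a foot of a trivalent vertex. This ends when every leaf edge is a trunk. There is then no trivalent vertex off the cycle, since an outermost one would have two leaf edges. So every saddle is an extreme vertex, with a single extremum on its trunk. Apply (ii) to each of them. Now all level curves of $u$ are meridians of $V$, and its critical set is a union of circles.

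Give a circle of minima the sign $+$ if it is inward for $E$, and a circle of maxima the sign $+$ if it is outward for $E$. Give the other circles the sign $-$. Two consecutive circles of opposite signs are both inward or both outward, so (iii) removes them. We may thus assume that all signs agree.

After an isotopy, $f=u(t)+\rho(t)s$ on a collar of $T$. Collapsing the meridians of $T$ on each side gives reduced height functions on the companion and on the pattern, whose turning points have opposite signs. By Lemma \ref{lem-count} (1), the positive ones belong to the companion. Hence $f$ is obtained by gluing, and Proposition \ref{prop-straight} is proved.

\end{document}
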